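# A splitting formula for the spectral flow of the odd signature operator along an arbitrary surface, and Jeffrey's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a splitting formula for the spectral flow of the odd signature operator on a closed 3-manifold cut along a surface of any genus, for any compact structure group. After one handle is added, the boundary conditions are continuous on the whole space of flat connections of the surface. As a result, the spectral flow between any two flat connections is a finite-dimensional Maslov index attached to a Heegaard splitting. We also compute the spectral flow exactly for all flat connections on all torus bundles over the circle. This proves Jeffrey's conjecture for every simple, simply connected compact group, and gives Witten's semiclassical formula without error term when the monodromy is Anosov.

## 1 Introduction

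This article computes the spectral flow of the odd signature operator between flat connections on a closed oriented 3-manifold $M$ from a decomposition $M=S\cup_\Sigma X$. Neither the genus of $\Sigma$ nor the compact structure group is restricted.

Spectral flow supplies the phases in Witten's semiclassical formula for his 3-manifold invariants [W, FG]. Jeffrey tested this formula on torus bundles over the circle and left the phases as a conjecture [J1, Conjecture 5.8]. In the form used in [J2, §2.1], it predicts the following. If the holonomy around the base is given by an element $w$ of the Weyl group, then the spectral flow is $1-\det w$ modulo $4$, up to a constant.

The closest earlier work is Himpel's [H]. He proved a splitting formula for $SU(2)$ when $S$ is a solid torus. Extending [KK], he deduced that the spectral flow between irreducible flat $SU(2)$ connections on a torus bundle is divisible by $4$. Boden and Himpel [BH] extended the splitting formula to $SU(n)$ and to any separating torus. Two restrictions remained:

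1. the surface is a torus, on which the connections are diagonal;
2. for a general torus bundle, Jeffrey's phases are confirmed only for irreducible $SU(2)$ connections.

The difficulty behind the first is that the kernel of the tangential operator jumps. In [H, BH] the jumps are resolved by a blow-up that uses Fourier series on the torus. We instead add a handle with holonomy $-1$, after which there are no jumps.

We prove the following.

- Section 3 constructs boundary conditions that are continuous on the space of all flat connections on any connected surface (Proposition 3.2.1).
- Section 4 gives the splitting formula for any surface and any compact group (Theorems 4.1.1 and 4.1.2).
- Section 5 evaluates every term for a Heegaard splitting. The spectral flow between any two flat connections, reducible or not, is a finite-dimensional Maslov index (Theorem 5.1.1).
- Section 6 computes the spectral flow of every flat connection on every torus bundle, and proves Jeffrey's conjecture (Theorem 6.4.1 and Corollary 6.4.2).
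- Section 7 deduces Witten's formula for Anosov torus bundles (Theorem 7.1.1).

The proof of Theorem 4.1.1 follows the method of [DK, KL, H, BH]. It was already remarked in [BH] that this method works for any surface once boundary conditions are available. Spectral flow has been compared with finite-dimensional Maslov indices in [Y, N, DS, HKL], for $SU(2)$ or $SO(3)$ connections that are irreducible on the surface. Our handle is in the spirit of the devices used to remove reducibles in [KM, MW].

Bohn [B] computed the $U(1)$ rho invariants of torus bundles in terms of Dedekind sums, and suggested that this might bear on Jeffrey's conjecture. Our formula instead counts lattice points in triangles, as Casson and Gordon did for lens spaces [CG]. Sections 6 and 7 do not depend on Sections 3–5.

## 2 Preliminaries

### 2.1 Setup

Let $M=S\cup_\Sigma X$ be a closed connected oriented Riemannian 3-manifold, with $\partial S=\Sigma=-\partial X$ and a product collar around $\Sigma$. The pieces and the surface may be disconnected. Let $E\to M$ be a Hermitian bundle of rank $n$. All connections are unitary, and in Sections 2–5 they are in cylindrical form on the collar. A connection with compact structure group acts through any chosen representation, complexified if it is real.

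### 2.2 Spectral flow and eta invariants

The odd signature operator on $\Omega^{0+1}(M;E)$ is
$$D_A(\alpha,\beta)=(d_A^*\beta,\ *d_A\beta+d_A\alpha).$$
We write $\mathrm{sf}$ for the spectral flow in which an eigenvalue that starts or ends at $0$ counts one half. The spectral flow used in [H] is $\mathrm{sf}+\frac12(\dim\ker D_{A_1}-\dim\ker D_{A_0})$.

On $M$ the spectral flow depends only on the endpoints, and the index theorem [APS] gives
$$\mathrm{sf}(A_0,A_1)=\tfrac12\big(\eta(D_{A_1})-\eta(D_{A_0})\big)+\frac1{4\pi^2}\int_{[0,1]\times M}\mathrm{tr}(F\wedge F).\tag{2.1}$$
Here $F$ is the curvature of the path, regarded as a connection on $[0,1]\times M$.

For flat $A$, the number $\rho(A)=\eta(D_A)-n\,\eta(D)$ is independent of the metric, where $D$ is the untwisted operator.

### 2.3 Cauchy data spaces and adiabatic limits

Let $a=A|_\Sigma$. On the collar, $D_A=J(\partial_u+S_a)$. The tangential operator $S_a$ acts on $\mathbf H=L^2\Omega^{0+1+2}(\Sigma;E)$, and $J(\alpha,\beta,\gamma)=(-*\gamma,*\beta,*\alpha)$. A subspace $L$ is Lagrangian if $JL=L^\perp$.

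Let $P_a^\pm$ be the positive and negative spectral subspaces of $S_a$. An *APS condition* on $S$ is a Lagrangian containing all eigenvectors with sufficiently large eigenvalue. On $X$ one uses the sufficiently negative eigenvalues instead.

The Cauchy data spaces $\Lambda_S,\Lambda_X$ are the Lagrangians of boundary values of solutions of $D_A\phi=0$ on the two pieces. We write $\Lambda^R_S,\Lambda^R_X$ when a collar of length $R$ is attached.

If $A$ is flat, then $\ker S_a=H^*(\Sigma;a)$. The images $L_S,L_X$ of $H^*(S;A)$ and $H^*(X;A)$ are Lagrangians in this space.

**Theorem 2.3.1** ([KL, Theorem 8.5, Lemma 8.10], [DK, Lemma 3.2], [APS, I, Proposition 4.9]). *Let $A$ be flat and let $K\subset\ker S_a$ be Lagrangian.*

1. *The paths $\Lambda_S^R,\Lambda_X^R$ extend continuously to $R=\infty$. There is an orthogonal symplectic decomposition $\mathbf H=\mathbf H_1\oplus\mathbf H_2\oplus\ker S_a$, respected by $P_a^\pm$ and with $\dim\mathbf H_2<\infty$, in which*
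$$\Lambda_S^\infty=(P_a^-\cap\mathbf H_1)\oplus\Lambda_S'\oplus L_S,\qquad \Lambda_X^\infty=\Lambda_X'\oplus(P_a^+\cap\mathbf H_2)\oplus L_X .$$
2. *The dimensions of $\Lambda_S^R\cap\Lambda_X^R$, $\Lambda_S^R\cap(P_a^+\oplus K)$ and $(P_a^-\oplus K)\cap\Lambda_X^R$ do not depend on $R\in[0,\infty]$.*
3. *If $H^1(S;A)\to H^1(\Sigma;a)$ is injective, then $\Lambda_S\cap(P_a^+\oplus K)\cong L_S\cap K$. The analogous statement holds for $X$.*

In the notation of [KL], $\mathbf H_2=d_a^*E^+_\nu\oplus d_aE^-_\nu$.

### 2.4 Maslov index

Let $\mathrm{Gr}^\pm$ be the space of Lagrangians whose orthogonal projection differs from that onto $P_a^\pm$ by a compact operator. These spaces are connected and independent of $a$. We have $\Lambda_S\in \mathrm{Gr}^-$ and $\Lambda_X\in\mathrm{Gr}^+$, and every pair in $\mathrm{Gr}^-\times\mathrm{Gr}^+$ is Fredholm.

Let $\mu$ be the Maslov index of a path of Fredholm pairs, again with half weights at the ends. A rotation $e^{sJ}$ of the first entry counts positively. The index is antisymmetric, additive, and invariant under homotopies with fixed ends. It vanishes if the dimension of the intersection is constant.

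For continuous paths of APS conditions $\mathcal P_t$ on $S$ and $\mathcal Q_t$ on $X$, we have ([N], [D], [KL, §7])
$$\mathrm{sf}(A_0,A_1)=\mu(\Lambda_S,\Lambda_X),\quad \mathrm{sf}(S;\mathcal P_t)=\mu(\Lambda_S,\mathcal P_t),\quad \mathrm{sf}(X;\mathcal Q_t)=\mu(\mathcal Q_t,\Lambda_X).\tag{2.2}$$

For $L,L'\in\mathrm{Gr}^-$ and $K,K'\in\mathrm{Gr}^+$, the *Hörmander index* is
$$\mathrm{Hor}(L,L';K,K')=\mu(L_t,K')-\mu(L_t,K),$$
where $L_t$ runs from $L'$ to $L$. It is well defined, because for a loop $L_t$ the index $\mu(L_t,K)$ is constant on the connected space $\mathrm{Gr}^+$. The same definition applies to any four Lagrangians in finite dimensions. The index is additive under direct sums, and vanishes if $L=L'$ or $K=K'$.

**Lemma 2.4.1.** *Along a path of such quadruples, the change in $\mathrm{Hor}$ is*
$$\mu(L,K')-\mu(L,K)-\mu(L',K')+\mu(L',K).$$
*In finite dimensions, $\mathrm{Hor}(L,L';L,L')=0$.*

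*Proof.* For loops we have $\mu(L_t,K_t)=\mu(L_t,K_0)+\mu(L_0,K_t)$. So the displayed sum vanishes on loops, and depends only on the endpoints. Evaluate it on a path that first moves $L$ to $L'$, then stays in the locus $L=L'$, and finally moves $L$ to its end position. The middle part contributes zero, and the other two parts give the claim.

For the last assertion, the square $(L_s,L_t)$ shows that $\mu(L_t,L_0)+\mu(L_1,L_t)=\mu(L_t,L_t)=0$. Now use antisymmetry. ∎

## 3 A family of boundary conditions on an arbitrary surface

In this section $\Sigma$ is connected of genus $g$, and all connections are flat near $\Sigma$.

### 3.1 Stabilization

Fix a small ball that meets $\Sigma$ in a disk. Radial parallel transport, cut off outside the ball, gives gauge transformations that turn all our connections into the product connection near its center. They are homotopic to the identity and depend continuously on the connection. We assume that they have been applied.

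Give $S^1\times S^2$ its genus one Heegaard splitting and the flat rank $n$ bundle with holonomy $-1$ around $S^1$. The connected sum at the ball is
$$M^\#=S^\#\cup_{\Sigma^\#}X^\#,$$
where $\Sigma^\#$ has genus $g+1$. Connections $A$ and $a$ extend to $A^\#$ and $a^\#$.

**Lemma 3.1.1.** *If $A_0$ and $A_1$ are flat, then $\mathrm{sf}(A_0^\#,A_1^\#)=\mathrm{sf}(A_0,A_1)$.*

*Proof.* Attaching a 1-handle to $[0,1]\times M$ gives a cobordism from $M$ to $M^\#$, over which each flat connection $A^\#$ extends. Its twisted and untwisted second homology come from $M$, so both intersection forms vanish. The signature theorem [APS] gives $\rho(A^\#)=\rho(A)$. The curvature integrals in (2.1) also agree, since the path is constant on the added part. ∎

### 3.2 Boundary conditions

Put $\mathcal H_a=H^1(\Sigma^\#;a^\#)$.

**Proposition 3.2.1.** *For every flat connection $a$ on $\Sigma$, we have $\ker S_{a^\#}=\mathcal H_a$, and this space has dimension $2gn$. Hence $\mathcal H$ is a symplectic vector bundle over the whole space of flat connections, and $P^\pm_{a^\#}$ is continuous in $a$.*

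*Proof.* A loop with holonomy $-1$ forces $H^0=0$, and $H^2=0$ by duality. Then $\chi(\Sigma^\#)=-2g$ gives the dimension. The operators $S_{a^\#}$ are bounded perturbations of one another and have kernels of constant dimension. Their spectral projections are therefore continuous. ∎

Thus $P^\pm_{a^\#}\oplus K$ is a continuous family of APS conditions, parametrized by the bundle of Lagrangians $K\subset \mathcal H_a$. Every continuous path of flat connections lifts to this bundle.

## 4 Spectral flow on a closed 3-manifold

### 4.1 The splitting formula

The first statement makes no assumption on the connections at intermediate times.

**Theorem 4.1.1.** *Let $A_t$ be a path of connections on $M=S\cup_\Sigma X$ with $A_0,A_1$ flat. Let $\mathcal P_t$ and $\mathcal Q_t$ be continuous paths of APS conditions on $S$ and $X$. Suppose that for $\epsilon=0,1$*
$$\mathcal P_\epsilon=P^+_{a_\epsilon}\oplus K^+_\epsilon,\qquad \mathcal Q_\epsilon=P^-_{a_\epsilon}\oplus K^-_\epsilon,\qquad K^\pm_\epsilon\subset H^*(\Sigma;a_\epsilon).$$
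*Then*
$$\mathrm{sf}(A_0,A_1)=\mathrm{sf}(S;\mathcal P_t)+\mathrm{sf}(X;\mathcal Q_t)-\mu(\mathcal Q_t,\mathcal P_t)+c_1-c_0,$$
*where $c_\epsilon=\mathrm{Hor}(L_{S,\epsilon},K^-_\epsilon;K^+_\epsilon,L_{X,\epsilon})$ is computed in the finite-dimensional space $H^*(\Sigma;a_\epsilon)$.*

The Maslov term vanishes if $\mathcal Q_t=J\mathcal P_t$. For the torus boundary conditions of [H] and [BH], we recover their formulas in the half-weight convention. In general, Section 3 supplies the boundary conditions.

**Theorem 4.1.2.** *Let $\Sigma$ be connected, of any genus. Let $A_t$ be any continuous path of connections that are flat near $\Sigma$, with $A_0,A_1$ flat on $M$. For any continuous paths of Lagrangians $K_t^\pm\subset\mathcal H_{a_t}$,*
$$\mathrm{sf}(A_0,A_1)=\mathrm{sf}(S^\#;P^+\oplus K_t^+)+\mathrm{sf}(X^\#;P^-\oplus K^-_t)-\mu(K^-_t,K^+_t)+c_1-c_0 .$$
*Here $c_\epsilon=\mathrm{Hor}(L_{S^\#,\epsilon},K^-_\epsilon;K^+_\epsilon,L_{X^\#,\epsilon})$ is computed in $\mathcal H_{a_\epsilon}$.*

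### 4.2 Proof of Theorems 4.1.1 and 4.1.2

Apply Lemma 2.4.1 to the quadruple $(\Lambda_S,\mathcal Q_t;\mathcal P_t,\Lambda_X)$ and use (2.2). This gives the formula of Theorem 4.1.1, with $\mathrm{Hor}(\Lambda_S,\mathcal Q_\epsilon;\mathcal P_\epsilon,\Lambda_X)$ in place of $c_\epsilon$.

Now fix $\epsilon$ and stretch both collars. By Theorem 2.3.1(2), all four intersections keep their dimensions. So by Lemma 2.4.1 the Hörmander index does not change.

At $R=\infty$, use the decomposition of Theorem 2.3.1(1). On $\mathbf H_1$ the first two Lagrangians agree, and on $\mathbf H_2$ the last two agree. Only $\ker S_a$ contributes, and its contribution is $c_\epsilon$. This proves Theorem 4.1.1.

Theorem 4.1.2 follows by applying it to $M^\#$ and using Lemma 3.1.1 and Proposition 3.2.1. ∎

## 5 Spectral flow for a Heegaard splitting

### 5.1 A finite-dimensional formula

Let $S$ and $X$ be handlebodies of genus $g\ge1$, and let $A_0,A_1$ be flat connections on $E$. A *bigon* from $A_0$ to $A_1$ consists of:

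1. paths $\alpha_t$ and $\beta_t$ of flat connections on $S$ and $X$ that join the restrictions of $A_0$ and $A_1$;
2. a continuous family $a(t,s)$, $(t,s)\in[0,1]^2$, of flat connections on $\Sigma$ with $a(t,0)=\alpha_t|_\Sigma$, $a(t,1)=\beta_t|_\Sigma$ and $a(\epsilon,s)=A_\epsilon|_\Sigma$.

The handlebody $S^\#$ retracts to a wedge of $g+1$ circles and has $H^0(S^\#;\alpha_t^\#)=0$. Hence $H^1(S^\#;\alpha_t^\#)$ has dimension $gn$. Its image in $\mathcal H$ is Lagrangian, so it injects. We obtain a continuous path of Lagrangians $L_S(t)\subset\mathcal H_{a(t,0)}$, and likewise $L_X(t)\subset\mathcal H_{a(t,1)}$.

The family $a$ factors through the disk obtained by collapsing the sides $t=0$ and $t=1$. Trivialize the symplectic bundle $\mathcal H$ over this disk.

**Theorem 5.1.1.** *Any two flat connections $A_0,A_1$ on $E$ are joined by a bigon, and for every bigon*
$$\mathrm{sf}(A_0,A_1)=\mu\big(L_S(t),L_X(t)\big).$$

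The right side is a Maslov index in dimension $2gn$. Its ingredients are twisted cohomology groups and the cup product, so it is computed from holonomies alone. If $A_0,A_1$ have a smaller structure group, the bigon may still pass through arbitrary unitary connections.

### 5.2 Proof of Theorem 5.1.1

A handlebody retracts to a graph, on which every connection is flat. So the spaces of flat connections on $S$ and $X$ are connected, and the paths $\alpha_t,\beta_t$ exist.

The bundle $E|_\Sigma$ is trivial. Its space of flat connections is affine if $n=1$, and is $2g(n-1)$-connected if $n>1$ [R, Proposition 4.9]. (The Sobolev completion used there does not change the weak homotopy type, since it does not change that of the gauge group.) So the loop formed by the two paths can be filled, and a bigon exists.

Now stabilize, and drop $\#$ from the notation. Let $\chi$ be a cutoff function on the collar in $X$ that equals $1$ near $\Sigma$. Put
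$$\beta_{t,s}=\beta_t+\chi\cdot\big(a(t,s)-a(t,1)\big).$$
Then $\alpha_t$ and $\beta_{t,0}$ fit together to a path from $A_0$ to $A_1$.

Let $K^-_{t,s}\subset\mathcal H_{a(t,s)}$ correspond to $L_X(t)$ under the trivialization. Apply the splitting formula with $K^+_t=L_S(t)$ and $K^-_t=K^-_{t,0}$.

- On $S$ the kernel has constant dimension $gn$, by Theorem 2.3.1(3). So this piece contributes zero.
- On $X$, the family $\big(\beta_{t,s},\,P^-_{a(t,s)}\oplus K^-_{t,s}\big)$ is a homotopy with fixed ends. At $s=1$ the kernel again has constant dimension. So this piece also contributes zero.
- The corrections are $c_\epsilon=\mathrm{Hor}(L_S,L_X;L_S,L_X)=0$, by Lemma 2.4.1.

What remains is $-\mu(L_X,L_S)=\mu(L_S,L_X)$. ∎

## 6 Spectral flow on a torus bundle over the circle

### 6.1 Notation

Let $T=\mathbf R^2/\mathbf Z^2$, with points written as columns and covectors as rows. For any $B\in SL_2(\mathbf Z)$ let
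$$M_B=\mathbf R\times T\,/\,(t+1,y)\sim(t,By),$$
oriented by $dt\wedge dy_1\wedge dy_2$.

We choose a path $\Psi$ in $SL_2(\mathbf R)$ with $\Psi(0)=1$ and $\Psi(t+1)=\Psi(t)B$.

- If $\mathrm{tr}B>-2$, write $B=e^Y$ with $Y\in\mathfrak{sl}_2(\mathbf R)$ and $\det Y<\pi^2$. Put $\Psi(t)=e^{tY}$.
- If $\mathrm{tr}B\le-2$, write $-B=e^Y$ in the same way. Put $\Psi(t)=\mathrm{Rot}(\pi t)e^{tY}$, where $x\mapsto x\,\mathrm{Rot}(\theta)$ is the counterclockwise rotation.

For $x\neq0$, let $2\pi\,\mathrm{rot}(x)$ be the total change in the argument of $x\Psi(t)$ over $[0,1]$. For $u\in U(1)$ put
$$\nu(u)=\nu_B(u)=\begin{cases}0&\mathrm{tr}B>2,\\ \tfrac12\,\mathrm{sgn}(B_{12}-B_{21})\big(1+\mathrm{sgn}(u+\bar u-\mathrm{tr}B)\big)&-2<\mathrm{tr}B\le2,\\ 1+\nu_{-B}(-u)&\mathrm{tr}B\le-2.\end{cases}$$

Let $\gamma$ be a closed plane curve made of straight segments and of arcs that avoid $\mathbf Z^2$. Give each lattice point as weight the average winding number of $\gamma$ over a small disk around it. Let $N(\gamma)$ be the sum of the weights, and put
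$$\Pi(\gamma)=N(\gamma)-\mathrm{area}(\gamma),$$
where the area is signed. Then $\Pi$ is additive, and invariant under integer translations and under $-1$. By Pick's theorem it vanishes on lattice polygons. We write $(0,x,\lambda)$ for the oriented triangle with these vertices.

### 6.2 Computation of the rho invariant

A *strand system* $\mathbf x$ consists of smooth paths $x_1,\dots,x_n$ in $\mathbf R^2$, a permutation $\sigma$, and vectors $\lambda_j\in\mathbf Z^2$ such that
$$x_j(t+1)=x_{\sigma j}(t)B+\lambda_j .$$
Choose phases $u_j\in U(1)$. On $[0,1]\times T$ take the connection $\bigoplus_j(d+2\pi i\,x_j(t)\,dy)$. Glue the $j$-th line at $t=1$ to the $\sigma j$-th line at $t=0$ by $u_je^{2\pi i\lambda_jy}$. This gives a connection on $M_B$.

Every flat unitary connection arises from constant strands. To see this, decompose it into characters of $\pi_1T$. The holonomy $\tau$ around the base permutes the isotypic summands. On one summand in each cycle, diagonalize the first power of $\tau$ that preserves it.

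Let $\tau_0$ be the action of $\tau$ on the $\pi_1T$-invariant vectors. Eigenvalues are always counted with multiplicity.

**Theorem 6.2.1.** *For every flat unitary connection $A$ of rank $n$ on $M_B$,*
$$\rho(A)=2n\,\nu(1)-2\sum_{u\in\mathrm{Spec}\,\tau_0}\nu(u)+4\sum_{x_j\notin\mathbf Z^2}\big(\Pi(0,x_j,\lambda_j)-\mathrm{rot}(x_j)\big).$$

The idea of the proof is to extend both sides to non-constant strands that avoid the lattice. They change in the same way under homotopy and reconnection, and this reduces the comparison to one small strand.

### 6.3 Proof of Theorem 6.2.1

**Step 1: stretching the base.** Give $M_B$ the orthonormal coframe $R\,dt,\ \Psi(t)dy$. Write a form in $\Omega^{0+1}$ as $\phi_0+\phi_1+\phi_2R\,dt$, with $\phi_1$ tangent to the fibers. In components with respect to the coframe,
$$D_A=R^{-1}(J\nabla_t+C)+\mathsf D,$$
where
$$J\phi=(-\phi_2,*\phi_1,\phi_0),\qquad C\phi=\big(0,*(\phi_1\Psi'\Psi^{-1}),0\big),\qquad \mathsf D\phi=(d^*\phi_1,\ d\phi_0-*d\phi_2,\ *d\phi_1).$$
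Here $d$ and $*$ are the twisted differential and the Hodge star of the fiber.

Since $J\mathsf D=-\mathsf DJ$,
$$\|(R^{-1}J\nabla_t+\mathsf D)\phi\|^2=R^{-2}\|\nabla_t\phi\|^2+\|\mathsf D\phi\|^2+R^{-1}\langle J[\nabla_t,\mathsf D]\phi,\phi\rangle .$$
The commutator is a first order operator along the fibers, and $C$ is bounded. So for large $R$, the operator $D_A$ is invertible on any invariant subspace on which $\mathsf D$ is invertible. This holds uniformly in compact families. It applies in two cases:

- to all forms, if the strands avoid $\mathbf Z^2$;
- to the orthogonal complement of the fiberwise constant forms, if all $\lambda_j=0$ and the strands stay near $0$.

**Step 2: fiberwise constant forms.** We claim that on $\mathbf C^4$-valued functions with $\phi(t+1)=u\phi(t)$,
$$\mathrm{sf}(J\partial_t,\ J\partial_t+C)=-\nu(u).\tag{6.1}$$
Only the component $\phi_1$ matters.

Suppose first that $\mathrm{tr}B>-2$, so that $C$ is constant. On a mode $e^{i\theta t}$ with $e^{i\theta}=u$, the operator is the Hermitian $2\times2$ matrix $i\theta*+\,C$. Its determinant is $\det Y-\theta^2$, and its trace is $\mathrm{tr}\,C$. The matrix $i\theta*$ has signature zero.

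The quadratic form of $-C$ is $\det(b,bY)$. When $\det Y\geq0$ it is semidefinite, with sign $\mathrm{sgn}(B_{12}-B_{21})$. So a mode contributes $-\mathrm{sgn}(B_{12}-B_{21})$ if $\theta^2<\det Y$, half of this in case of equality, and zero otherwise. This is (6.1).

If $\mathrm{tr}B\le-2$, substitute $\phi_1\mathrm{Rot}(\pi t)$ for $\phi_1$. This replaces $u$ by $-u$, the operator $*\partial_t+C$ by the corresponding operator for $-B$, and $*\partial_t$ by $*\partial_t+\pi$. The spectral flow from $*\partial_t$ to $*\partial_t+\pi$ is $1$, so (6.1) follows.

The operator $J\partial_t$ has symmetric spectrum for every $u$. Consider a flat line bundle that is trivial on the fibers and has holonomy $u$ around the base. By Step 1, (6.1) and (2.1), it has
$$\rho=2\nu(1)-2\nu(u).$$
This accounts for the strands in $\mathbf Z^2$. From now on all strands avoid $\mathbf Z^2$.

**Step 3: the analytic invariant.** Put $e(\mathbf x)=\eta(D_{\mathbf x})-n\,\eta(D)$ for large $R$. This does not depend on $R$, because there is no spectral flow and the local variations of the two terms cancel. For constant strands it equals $\rho$. It is additive under unions, and $e(-\mathbf x)=e(\mathbf x)$ by complex conjugation.

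Along a homotopy $x_j(s,t)$ that avoids the lattice, Step 1 and (2.1) give
$$e(\mathbf x^1)-e(\mathbf x^0)=-4\sum_j\iint\det(\partial_sx_j,\partial_tx_j)\,ds\,dt.\tag{6.2}$$

Two further moves preserve $e$. The first changes the phases, by adding a multiple of $dt$ to the connection.

The second is *reconnection*. Suppose two strands are constant on an interval and differ there by an integer vector. Over this interval they form a bundle $L\otimes\mathbf C^2$. Add $s\,\xi(t)dt$, where $\xi$ is a $\mathfrak u(2)$-valued bump function whose holonomy is the transposition. At $s=1$ the continuations of the two strands have been exchanged.

In both moves the fiber connections are unchanged and $F\wedge F=0$. So Step 1 and (2.1) show that $e$ is constant.

Now take a small $\delta\neq0$ and the single strand $v(t)=\delta\Psi(t)$. Join it to the trivial connection by $sv$, $0\le s\le1$. Only fiberwise constant forms contribute to the spectral flow, and on these $\mathsf D$ is $s$ times a constant invertible matrix.

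Scale $C$ to zero. At $s=1$ this causes no crossing, by Step 1. When $C=0$, the operator on each Fourier mode is traceless and has scalar square, so its spectrum is symmetric. Hence (6.1) shows that the spectral flow along $sv$ is $\nu(1)$. By (2.1),
$$e(v)=2\nu(1)-2\int_0^1\det(v,v')\,dt.\tag{6.3}$$

**Step 4: the combinatorial invariant.** Close up each strand by straight segments:
$$\gamma_j=[0,x_j(0)]+x_j|_{[0,1]}+[x_j(1),\lambda_j]+[\lambda_j,0].$$
Put
$$\tilde e(\mathbf x)=\sum_j\big(4\Pi(\gamma_j)-4\,\mathrm{rot}(x_j(0))+2\nu(1)\big).$$
It remains to prove that $e=\tilde e$. The function $\tilde e$ is additive and even. It satisfies (6.3), because $N=\mathrm{rot}(\delta)$ for the strand $v$.

It also satisfies (6.2). During a homotopy, let $\kappa_j$ be the closed curve obtained by joining both ends of the track of $x_j(0)$ to $0$. Then $\gamma_j$ changes by
$$\partial(\text{swept square})-\kappa_j+(\kappa_{\sigma j}B+\lambda_j).$$
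The first term has $N=0$, and its area is the integral in (6.2).

The curves $\kappa_j$ and $\kappa_jB$ have equal areas. They also have equal weights at corresponding nonzero lattice points, since only straight lines pass through those points. Their weights at $0$ differ by the change in $\mathrm{rot}(x_j(0))$, and this cancels the second term of $\tilde e$.

**Step 5: comparison.** The difference $f=e-\tilde e$ is additive, even and homotopy invariant, and $f(v)=0$.

Homotope all strands so that they start at $\delta$. Reconnection at $t=0$ then changes $\sigma$ without changing $e$ or $\tilde e$. So it suffices to treat a single strand.

Up to homotopy, a single strand has the form $pv$. Here $p$ is a path in $\mathbf R^2\setminus\mathbf Z^2$ from $\delta$ to $\delta+\lambda$, and it is followed by $v+\lambda$. We regard $p$ as an element of the fundamental group of the punctured torus.

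Run $p$ on one strand and afterwards $p'$ on a second strand. Reconnect them between these two motions, and again at $t=0$. This gives
$$e(pv)+e(p'v)=e(pp'v)+e(v).$$
The same identity holds for $\tilde e$. Indeed, up to integer translations of their parts, the curves on the two sides differ by the lattice triangle $(0,\lambda,\lambda+\lambda')$.

Thus $p\mapsto f(pv)$ is a homomorphism to $\mathbf R$. The abelianization of the fundamental group is given by $\lambda\in\mathbf Z^2$. So the value of $f$ on a single strand is an additive function of $\lambda$. It is also even, and therefore zero. ∎

### 6.4 Computation of the spectral flow

Let $G$ be a simple, simply connected compact Lie group with dual Coxeter number $h$. Let $\mathbb T=\mathfrak t/\Lambda$ be a maximal torus and $W$ the Weyl group. The roots $\alpha\in\Delta$ are normalized to take integer values on $\Lambda$. The basic inner product makes $\Lambda$ an even lattice and satisfies
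$$\sum_{\alpha\in\Delta}\alpha(\xi)\alpha(\xi')=2h\langle\xi,\xi'\rangle .$$
On $\mathfrak t^2$ put $\omega(Z,Z')=\langle Z_1,Z_2'\rangle-\langle Z_2,Z_1'\rangle$.

We use the adjoint representation and write $\Theta$ for the trivial connection. The Chern–Simons function is
$$CS(A)=\frac1{16\pi^2h}\int\mathrm{tr}_{\rm ad}\Big(A\wedge dA+\tfrac23A\wedge A\wedge A\Big).$$
Gauge transformations change it by integers. For flat $A$, formula (2.1) reads
$$\mathrm{sf}(\Theta,A)=4h\,CS(A)+\tfrac12\rho(A).\tag{6.4}$$

Let $A$ be a flat connection on $M_B$. Since $G$ is simply connected, the two commuting holonomies of the fiber lie in a maximal torus. So on the fiber $A$ is gauge equivalent to $Z\,dy$ with $Z\in\mathfrak t^2$. Let $G_Z$ be the centralizer of these holonomies and $\mathfrak z$ its Lie algebra.

The holonomy $\tau$ around the base normalizes $G_Z$. By conjugacy of maximal tori in $G_Z^0$, the component $\tau G_Z^0$ contains an element $\tau'$ that normalizes $\mathbb T$. Let $w\in W$ be the class of $\tau'^{-1}$. The flat connection with holonomy $\tau'$ is glued by $\tau'\exp(\lambda y)$, where
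$$Z=wZB+\lambda,\qquad\lambda=(\lambda_1,\lambda_2)\in\Lambda^2 .$$
Put
$$\bar\nu(A)=\nu(1)\dim G-\sum_{u\in\mathrm{Spec}(\mathrm{Ad}\,\tau|_{\mathfrak z})}\nu(u).$$

**Theorem 6.4.1.** *For every $B\in SL_2(\mathbf Z)$ and every flat $G$ connection $A$ on $M_B$,*
$$\mathrm{sf}(\Theta,A)=4h\,CS(A)+\bar\nu(A)+2\sum_{\alpha(Z)\notin\mathbf Z^2}\Big(\Pi\big(0,\alpha(Z),\alpha(\lambda)\big)-\mathrm{rot}\,\alpha(Z)\Big),\tag{6.5}$$
*where*
$$CS(A)\equiv\tfrac12\omega(Z,\lambda)+\tfrac12\langle\lambda_1,\lambda_2\rangle\pmod 1.\tag{6.6}$$
*Moreover,*
$$\mathrm{sf}(\Theta,A)\equiv1-\det(\mathrm{Ad}\,\tau|_{\mathfrak z})+\bar\nu(A)\pmod4.\tag{6.7}$$

Formula (6.6) is due to Jeffrey [J2]. We include a proof to fix the signs.

*Proof.* Moving $\tau$ to $\tau'$ through flat connections changes neither $CS$ nor $\det(\mathrm{Ad}\,\tau|_{\mathfrak z})$. It also preserves the rho invariant of the summand $\mathfrak z^\perp$, which has no cohomology.

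For $\tau'$, this summand has the constant strands $x_\alpha=\alpha(Z)\notin\mathbf Z^2$, with $\lambda_\alpha=\alpha(\lambda)$ and $\sigma\alpha=\alpha\circ w$. So (6.5) follows from (6.4) and Theorem 6.2.1.

*Proof of (6.6).* Paths with $Z(t+1)=wZ(t)B+\lambda$ define $G$ connections. As in (6.2), a homotopy of such paths changes $CS$ by $\iint\omega(\partial_sZ,\partial_tZ)$.

Passing from the straight path $t\lambda$ to the constant path $Z$ adds $\frac12\omega(Z,\lambda)$. The straight path differs from the broken path $0\to(\lambda_1,0)\to\lambda$ by $\pm\frac12\langle\lambda_1,\lambda_2\rangle$.

For the broken path the connection is trivial near the gluing fiber, so $\tau'$ can be deformed to $1$ without changing $CS$. Each leg is pulled back from $[0,1]\times S^1$. Since $G$ is simply connected, it has a gauge that is trivial at both ends and is also pulled back. In this gauge its Chern–Simons form vanishes. This proves (6.6).

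*Proof of (6.7).* Write $N_\alpha=N(0,x_\alpha,\lambda_\alpha)$ for every root $\alpha$. The areas of these triangles add up to $h\,\omega(Z,\lambda)$, and $\Pi=0$ when $x_\alpha\in\mathbf Z^2$. Hence (6.5) and (6.6) give
$$\mathrm{sf}(\Theta,A)\equiv\bar\nu+2h\langle\lambda_1,\lambda_2\rangle+4\sum_{\alpha>0}N_\alpha-4\sum_{\alpha>0,\ x_\alpha\notin\mathbf Z^2}\mathrm{rot}(x_\alpha)\pmod{4h}.\tag{6.8}$$

For $m\in\mathbf Z^2$ put $q(m)=\gcd(m_1,m_2)$, so that $q(m)\equiv m_1+m_2+m_1m_2 \pmod 2$. For $x\notin\mathbf Z^2$, let $\iota(x)$ be the number of lattice points on the open segment from $0$ to $x$. Let $\hat x=x/|x|$, regarded as a complex number.

For $m\in\mathbf Z^2$ and $x'=x-m$, we claim that
$$e^{2\pi iN(0,x,m)}=\begin{cases}(-1)^{q(m)+\iota(x)+\iota(x')}\ \hat x'/\hat x&x\notin\mathbf Z^2,\\(-1)^{q(m)+q(x)+q(x')}&x\in\mathbf Z^2.\end{cases}$$
In the second case $N=\frac12\det(x,m)$, and the claim is immediate.

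In the first case, suppose the triangle is nondegenerate. Interior lattice points contribute the factor $1$. Each of the $q(m)-1+\iota(x)+\iota(x')$ lattice points inside an edge contributes $-1$. The two lattice vertices together contribute $-\hat x'/\hat x$, because the angles of a triangle add up to $\pi$.

For a degenerate triangle both sides are $1$. To see this, identify the lattice points of the line with $\mathbf Z$ and use $(-1)^{\iota(x)}\mathrm{sgn}\,x=(-1)^{\lfloor x\rfloor}$.

Now multiply over the positive roots. We have $x_\alpha'=x_{\sigma\alpha}B$, and $\sigma$ permutes the pairs $\pm\alpha$. The functions $\iota$ and $q$ are even and $B$-invariant. So the signs involving $x$ and $x'$ cancel in the product.

Also $\widehat{xB}=\hat x\,e^{2\pi i\,\mathrm{rot}(x)}$, and $\mathrm{rot}$ is even. These factors cancel the last sum in (6.8). What is left of the quotients is
$$\prod_{\alpha>0,\ x_\alpha\notin\mathbf Z^2}\hat x_{\sigma\alpha}/\hat x_\alpha=(-1)^{\#\{\alpha>0\,:\,x_\alpha\notin\mathbf Z^2,\ \sigma\alpha<0\}}=\det(\mathrm{Ad}\,\tau'|_{\mathfrak z^\perp})=\det(\mathrm{Ad}\,\tau|_{\mathfrak z}).$$
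The last equality holds because $\mathrm{Ad}\,\tau'$ has determinant $1$ on the whole Lie algebra.

Finally, the sum of the positive roots is even on $\Lambda$. Therefore
$$\sum_{\alpha>0}q(\lambda_\alpha)\equiv\sum_{\alpha>0}\alpha(\lambda_1)\alpha(\lambda_2)=h\langle\lambda_1,\lambda_2\rangle\pmod2.$$
This cancels the second term of (6.8). We obtain $i^{\,\mathrm{sf}-\bar\nu}=\det(\mathrm{Ad}\,\tau|_{\mathfrak z})$, which is (6.7). ∎

For $|\mathrm{tr}B|>2$ the function $\nu$ is constant, equal to $0$ or $1$. This gives the following.

**Corollary 6.4.2 (Jeffrey's conjecture).** *If $|\mathrm{tr}B|>2$, then every flat $G$ connection on $M_B$ satisfies*
$$i^{\,\mathrm{sf}(\Theta,A)}=\det(\mathrm{Ad}\,\tau|_{\mathfrak z})\,(\mathrm{sgn}\,\mathrm{tr}B)^{(\dim G-\dim\mathfrak z)/2}.$$
*In particular, if $\mathfrak z=\mathfrak t$, the phase is $\det w\,(\mathrm{sgn}\,\mathrm{tr}B)^{|\Delta_+|}$.*

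The second factor accounts for the sign left unresolved in [J2]. For $|\mathrm{tr}B|\le2$ the term $\bar\nu$ can depend on $w$, and (6.7) gives the required correction.

An irreducible $SU(2)$ connection has $\mathfrak z=\mathfrak t$ and $w=-1$, and the dimension of its kernel depends only on $B$. So (6.7) contains Himpel's divisibility theorem, now for every $B$.

### 6.5 An example

Let $G=SU(2)$, $B=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and $w=-1$. Identify $\Lambda$ with $\mathbf Z$, so that $\alpha(Z)=2Z$.

For $\lambda=(1,0)$ we get $Z=(\frac25,-\frac15)$ and $CS\equiv\frac15$. The triangle with vertices $0$, $(\frac45,-\frac25)$, $(2,0)$ has $N=\frac58$ and area $\frac25$, and $\mathrm{rot}\,\alpha(Z)=\frac18$. Hence $\rho=\frac45$ and $\mathrm{sf}\equiv2\pmod 8$.

For $\lambda=(2,0)$ we find $\rho=-\frac45$ and $\mathrm{sf}\equiv6\pmod8$. So the congruence modulo $4$ between irreducible connections does not hold modulo $8$.

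## 7 Witten's formula for Anosov torus bundles

### 7.1 The semiclassical formula

Let $|\mathrm{tr}B|>2$. Fix a level $k$, and put $r=k+h$ and $\ell=\dim\mathfrak t$. Define
$$Z_k^{\rm sc}(M_B)=\sum_{[Z]}\int\frac{e^{2\pi i\,r\,CS(A)}\,(-i)^{\mathrm{sf}(\Theta,A)}}{|\det(1-B\otimes\mathrm{Ad}\,\tau|_{\mathfrak z})|^{1/2}}\;d\tau .$$
The sum is over the finitely many conjugacy classes of fiber holonomies that extend to $M_B$. The integral is over the coset of $G_Z$ formed by all admissible $\tau$, with its invariant probability measure.

If $A$ has no cohomology, its conjugacy class in this coset has measure $|\det(1-\mathrm{Ad}\,\tau|_{\mathfrak z})|/|\mathrm{Stab}\,A|$. By the Wang sequence, its weight is then the square root of the Reidemeister torsion divided by $|\mathrm{Stab}\,A|$, as Witten's formula prescribes. At the other flat connections we take Haar measure as the normalization of Witten's integral.

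Let $\mathsf S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $\mathsf T=\begin{pmatrix}1&1\\0&1\end{pmatrix}$. On functions on $\Phi=\Lambda^*/r\Lambda$, consider the operators with matrix entries
$$\mathcal S_{\xi\zeta}=i^{|\Delta_+|}|\Phi|^{-1/2}e^{-2\pi i\langle\xi,\zeta\rangle/r},\qquad \mathcal T_{\xi\zeta}=\delta_{\xi\zeta}\,e^{\pi i\langle\xi,\xi\rangle/r-2\pi i\dim G/24}.$$
Their restrictions to the $W$-anti-invariant functions define the level $k$ representation $\mathcal R_k$ of $SL_2(\mathbf Z)$ [KP]. The trace of $\mathcal R_k(B)$ is the quantum invariant of $M_B$ in the 2-framing selected by this representation.

By the theory of negative continued fractions, $B$ is conjugate to $\pm\mathsf{ST}^{p_1}\cdots\mathsf{ST}^{p_m}$, where all $p_j\ge2$ and some $p_j>2$. Put $\psi(B)=\sum_j(p_j-3)$.

**Theorem 7.1.1.** *For every $G$, every level $k$ and every $B$ with $|\mathrm{tr}B|>2$,*
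$$\mathrm{tr}\,\mathcal R_k(B)=e^{-2\pi i\,\psi(B)\dim G/24}\;Z_k^{\rm sc}(M_B).$$

The prefactor is the expected framing correction [J2]. We will show that both $Z_k^{\rm sc}$ and the corrected trace equal
$$\frac{(\mathrm{sgn}\,\mathrm{tr}B)^{|\Delta_+|}}{|W|}\sum_{w\in W}\frac{\det w}{|\det(1-B\otimes w)|^{1/2}}\sum_{Z\in\mathbb T^2,\ Z=wZB}e^{2\pi i\,r\,CS(Z,w)},\tag{7.1}$$
where $CS(Z,w)$ is given by (6.6).

For the trace, Jeffrey [J1] obtained such a sum for $SU(2)$, and for general $G$ when $m=1$. Charles [C] obtained the large $k$ asymptotics in general. The new point is the identification with $Z_k^{\rm sc}$, which involves the actual spectral flow and includes the reducible connections.

### 7.2 Proof of Theorem 7.1.1

**The semiclassical side.** Let $\kappa$ be the eigenvalue of $B$ with $|\kappa|<1$. For an orthogonal map $g$ of a $d$-dimensional space,
$$|\det(1-B\otimes g)|^{-1/2}=|\kappa|^{d/2}/\det(1-\kappa g).$$

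Fix $Z$ and a component $\tau G_Z^0$, with $\tau$ representing $w_0\in W$. Let $W_Z$ be the Weyl group of $G^0_Z$, and write $\dim\mathfrak z=\ell+2p$. Let $\varepsilon$ be the sign by which $w_0$ acts on the product of the $p$ positive roots of $\mathfrak z$. Then $\det(\mathrm{Ad}\,\tau|_{\mathfrak z})=\varepsilon\det w_0$.

Molien's formula and Chevalley's restriction theorem give the first equality below. The second holds because the $W_Z$-anti-invariant polynomials are the invariant ones multiplied by that product of roots.
$$\int_{\tau G_Z^0}\frac{dg}{\det(1-\kappa\,\mathrm{Ad}\,g|_{\mathfrak z})}=\sum_j\kappa^j\,\mathrm{tr}\big(w_0\,|\,\mathrm{Sym}^j(\mathfrak t)^{W_Z}\big)=\frac{\varepsilon\kappa^{-p}}{|W_Z|}\sum_{v\in W_Z}\frac{\det v}{\det(1-\kappa w_0v)} .$$
Here $dg$ has total mass one.

On the component, $e^{2\pi irCS}$ is constant. By Corollary 6.4.2, the phase $(-i)^{\rm sf}$ equals $\varepsilon\det w_0\,(\mathrm{sgn}\,\kappa)^{|\Delta_+|-p}$. So the average of the integrand over the component is
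$$\frac{(\mathrm{sgn}\,\mathrm{tr}B)^{|\Delta_+|}}{|W_Z|}\,e^{2\pi irCS}\sum_{w\in w_0W_Z}\frac{\det w}{|\det(1-B\otimes w)|^{1/2}}.$$
The summands do not change under $w\mapsto w^{-1}$.

The components correspond to the cosets of $W_Z$ in $\{w:Z=wZB\}$. There are $|\mathrm{Stab}_WZ|/|W_Z|$ of them, all of equal measure. The classes $[Z]$ are $W$-orbits in $\mathbb T^2$. Summing over components and orbits gives (7.1).

**The quantum side.** We may take $B=\pm\mathsf{ST}^{p_1}\cdots\mathsf{ST}^{p_m}$. The operator $\mathcal S^2$ is $(-1)^{|\Delta_+|}$ times the pullback by $-1$.

Identify $\mathfrak t^m$ with the space of sequences satisfying $z_j=\pm wz_{j+m}$, and put
$$(Q_wz)_j=p_jz_j-z_{j-1}-z_{j+1}.$$
This operator is positive definite, because
$$\langle z,Q_wz\rangle=\sum_j(p_j-2)|z_j|^2+\sum_j|z_j-z_{j+1}|^2 .$$
Inserting the projection onto the anti-invariant functions gives
$$\mathrm{tr}\,\mathcal R_k(B)=(\pm1)^{|\Delta_+|}\,i^{m|\Delta_+|}\,e^{-2\pi i\dim G\sum p_j/24}\ \frac1{|W|}\sum_w\det w\ |\Phi|^{-m/2}\sum_{\xi\in\Phi^m}e^{\pi i\langle\xi,Q_w\xi\rangle/r}.$$

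Next we use Gauss reciprocity. It follows by applying Poisson summation to $Q_w+i\epsilon$ and letting $\epsilon\to0$:
$$|\Phi|^{-m/2}\sum_{\xi\in\Phi^m}e^{\pi i\langle\xi,Q_w\xi\rangle/r}=\frac{e^{\pi im\ell/4}}{\sqrt{\det Q_w}}\sum_{z\in Q_w^{-1}\Lambda^m/\Lambda^m}e^{-\pi i\,r\langle z,Q_wz\rangle}.$$
Since $\dim G=\ell+2|\Delta_+|$, the constant phases multiply to $(\pm1)^{|\Delta_+|}e^{-2\pi i\psi(B)\dim G/24}$.

Finally put $Z_j=(z_j,z_{j+1})$. Then
$$Z_j=Z_{j-1}\mathsf{ST}^{p_j}+\lambda^{(j)},\qquad\lambda^{(j)}=\big(0,-(Q_wz)_j\big).$$
So $z\mapsto Z_m$ is a bijection from $Q_w^{-1}\Lambda^m/\Lambda^m$ onto the solutions of $Z=wZB$ in $\mathbb T^2$. Counting both sets gives $\det Q_w=|\det(1-B\otimes w)|$.

Cut $M_B$ into $m$ cylinders carrying the connections $Z_j\,dy$, and apply the proof of (6.6) to each cylinder. This yields
$$CS(Z_m,w)\equiv\tfrac12\sum_j\omega(Z_j,\lambda^{(j)})=-\tfrac12\langle z,Q_wz\rangle \pmod 1.$$
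Hence the corrected trace equals (7.1). ∎
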